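\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Separating products of a long cycle and an arbitrary permutation: explicit formulas and zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a partition of a set into blocks, Chen counted the pairs of long cycles whose product preserves every block and has a prescribed number of cycles in it. His answer is an alternating sum. We replace one of the two long cycles by an arbitrary fixed permutation, and express the count as a sum of nonnegative terms read off from a single determinant. Summing over a conjugacy class gives a subtraction-free formula for every cycle-type and extends Chen's main identity.

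We also prove that the generating polynomial of these numbers, with one variable for each block, has no zero when all variables have positive real part. This holds for any number of factors, and it contains both Stanley's theorem on imaginary zeros and the stability theorem of Merino, Moffatt and Noble for quasi-trees. The remaining long cycle cannot be dispensed with. For $n\geq 5$, no other conjugacy class satisfies our general theorem, and a conjecture of Bai and Chen extending Stanley's theorem to all transitive pairs fails already for two cycles.
\end{abstract}

\section{Introduction}

We write $\Sy_n$ for the group of permutations of $[n]=\{1,\ldots,n\}$ and $C(\pi)$ for the number of cycles of $\pi$. A permutation with $C(\pi)=1$ is a long cycle. A partition $\lambda\vdash n$ has $\ell(\lambda)$ parts, of which $m_i(\lambda)$ are equal to $i$. As in~\cite{chen}, $z_\lambda$ is the number of permutations of cycle-type $\lambda$.

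A composition $\alpha=(\alpha_1,\ldots,\alpha_k)\models n$ cuts $[n]$ into consecutive blocks $B_1,\ldots,B_k$ with $|B_i|=\alpha_i$. A permutation is \emph{$\alpha$-separated} if it maps each block to itself. Its \emph{$\alpha$-type} is then the list $\Lambda=(\lambda^{[1]},\ldots,\lambda^{[k]})$ of its cycle-types on the blocks. We write $\Lambda\vdash\alpha$, and put $z_\Lambda=\prod_i z_{\lambda^{[i]}}$ and $\ell(\Lambda)=\sum_i\ell(\lambda^{[i]})$. For a vector $d$, $|d|$ is the sum of its entries.

Products involving a long cycle have been enumerated by Boccara~\cite{boccara}, Jackson~\cite{jackson}, Zagier~\cite{zagier}, Goupil and Schaeffer~\cite{gs}, Stanley~\cite{stanley}, and F\'eray and Vassilieva~\cite{fv}, among many others. The way such a product distributes given elements among its cycles was studied by Bernardi, Du, Morales and Stanley~\cite{bdms}, F\'eray and Rattan~\cite{fr}, B\'ona and Pittel~\cite{bp}, Mui~\cite{mui}, and Desai~\cite{desai}. Chen~\cite{chen} considered the pairs of long cycles whose product has a given $\alpha$-type. His main theorem is a linear relation among their numbers. From it he derived an alternating formula for the case where only the number of cycles in each block is given, and he did not expect equally simple formulas when one factor has a general cycle-type.

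Here the second factor is any fixed $\pi\in\Sy_n$. Let $p^\pi_\Lambda$ count the long cycles $s$ such that $s\pi$ has $\alpha$-type $\Lambda$. Let $p^\pi_{\alpha,d}$ count those such that $s\pi$ is $\alpha$-separated with $d_i$ cycles in $B_i$ for each $i$. Summing over all $\pi$ of cycle-type $\eta$ gives numbers $p^\eta_\Lambda$ and $p^\eta_{\alpha,d}$; the case $\eta=(n)$ is Chen's. Our formulas involve the following nonnegative integers.
\begin{itemize}
\item $a_j(\lambda)$ is the number of $j$-subsets meeting every cycle of a given permutation of cycle-type $\lambda$ in an odd number of elements. Thus
\[
\sum_j a_j(\lambda)v^j=\prod_i\frac{(1+v)^{\lambda_i}-(1-v)^{\lambda_i}}{2}.
\]
\item $O(j,d)$ is the number of permutations of $[j]$ with $d$ cycles, all of odd length.
\item $L(m,j)=\frac{m!}{j!}\binom{m-1}{j-1}$ is the number of partitions of $[m]$ into $j$ nonempty lists.
\end{itemize}
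We identify $\pi$ with its permutation matrix. Let $\Pi_i$ be the $n\times n$ matrix whose $(a,b)$ entry is $\delta_{ab}-1/\alpha_i$ for $a,b\in B_i$, and $0$ otherwise. Delete the last row and column of
\[
M_\pi=I-\pi+\sum_{i=1}^k\bigl(u_i(I-\pi)+2\pi\bigr)\Pi_i,
\]
and expand the determinant of what remains as $D_\pi(u)=\sum_j c_j\prod_i u_i^{j_i-1}$. Sums over $j=(j_1,\ldots,j_k)$ always range over $1\leq j_i\leq\alpha_i$.

\begin{theorem}\label{thm:fixed}
For every $\pi\in\Sy_n$ and $\alpha\models n$, the numbers $c_j$ are nonnegative, and
\begin{align}
p^\pi_\Lambda&=2^{\ell(\Lambda)-n}z_\Lambda\sum_j c_j\prod_{i=1}^k\frac{a_{j_i}(\lambda^{[i]})}{\binom{\alpha_i-1}{j_i-1}},\label{eq:fixed-type}\\
p^\pi_{\alpha,d}&=2^{|d|-n}\sum_j c_j\prod_{i=1}^k\frac{\alpha_i!}{j_i!}\,O(j_i,d_i).\label{eq:fixed-d}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:class}
For $\eta\vdash n$ and $1\leq J\leq n$, put $w_J(\eta)=2^{\ell(\eta)-1}z_\eta\,a_{n+1-J}(\eta)\big/\bigl(n\binom{n-1}{J-1}\bigr)$. Then
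\begin{equation}\label{eq:class-d}
p^\eta_{\alpha,d}=2^{|d|-n}\sum_j w_{|j|}(\eta)\prod_{i=1}^k L(\alpha_i,j_i)\,O(j_i,d_i).
\end{equation}
In particular, if $|d|\equiv n\pmod 2$, then
\[
p^{(n)}_{\alpha,d}=\frac{(n-1)!}{2^{n-|d|}}\sum_j\frac{1}{n+1-|j|}\prod_{i=1}^k L(\alpha_i,j_i)\,O(j_i,d_i).
\]
\end{theorem}

Chen's linear relation extends to every $\eta$ as well; see Corollary~\ref{cor:T}.

Our second main result concerns zeros. A polynomial in $q_1,q_2,\ldots$ is \emph{stable} if it does not vanish when all variables have positive real part. For an element $X$ of the group algebra, let $[\mu]X$ be the sum of the coefficients in $X$ of the permutations of cycle-type $\mu$.

\begin{theorem}\label{thm:stable}
Let $X$ be a product, in any order, of any number of factors of the following kinds:
\begin{itemize}
\item[(a)] a permutation;
\item[(b)] $q_i+\sum_\tau t_\tau\tau$, where $\tau$ runs over the transpositions and the $t_\tau$ are nonnegative reals;
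\item[(c)] the sum of all permutations of a subset $B\subseteq[n]$ having a given cycle-type on $B$.
\end{itemize}
Then $[(n)]X$ is zero or stable. In particular, each of the polynomials
\[
\sum_d p^\pi_{\alpha,d}\,q_1^{d_1}\cdots q_k^{d_k},\qquad \sum_d p^\eta_{\alpha,d}\,q_1^{d_1}\cdots q_k^{d_k}
\]
is zero or stable.
\end{theorem}

One would like to remove the last long cycle too. Stanley~\cite{stanley} proved that $\sum_s q^{C(s\pi)}$ has only imaginary zeros when $s$ runs over the long cycles, and noted that this can fail for other classes. Bai and Chen~\cite{bc} proved a version for a family of cases in which $s$ has two cycles. They conjectured that, for any two cycle-types, the sum of $q^{C(s\pi)}$ over the pairs $(s,\pi)$ of these types that generate a transitive group has only imaginary zeros. We show that neither this extension nor an extension of Theorem~\ref{thm:stable} is possible.

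\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(i)] Let $n\geq5$ and $\mu\vdash n$. Then $[\mu]X$ is zero or stable for every $X$ as in Theorem~\ref{thm:stable} if and only if $\mu=(n)$.
\item[(ii)] The conjecture of Bai and Chen fails for the cycle-types $(b,b)$ and $2^b$ when $b=101$, and whenever $b$ is odd and sufficiently large.
\end{itemize}
\end{theorem}

The separation results cited above average over conjugacy classes, whereas $p^\pi_{\alpha,d}$ depends on the position of $\pi$ relative to the blocks. Indeed, take the blocks as vertices and draw an arc from the block of $a$ to the block of $\pi(a)$ for each $a\in[n]$. Then $\sum_d p^\pi_{\alpha,d}$ is the number of Eulerian circuits of this digraph, so Theorem~\ref{thm:fixed} refines the count in the BEST theorem~\cite{best}. For $k=1$, eq.~\eqref{eq:fixed-type} is the formula of Goupil and Schaeffer~\cite{gs}, and Theorem~\ref{thm:class} could also be derived from their formula. The role of permutations with odd cycles is familiar from Chapuy, F\'eray and Fusy~\cite{cff}.

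The two extreme cases of the last assertion of Theorem~\ref{thm:stable} are known. For one block it is Stanley's theorem. For fixed $\pi$ and blocks of size two it is the theorem of Merino, Moffatt and Noble~\cite{mmn} that the quasi-tree polynomial of an orientable ribbon graph is stable; see Ding and Kim~\cite{dk} and Anari~\cite{anari} for related recent work. We use neither result.

Our method is algebraic. Exterior powers of the reflection representation were applied to weighted factorizations of long cycles by Burman and Zvonkine~\cite{bz} and by Chapuy and Douvropoulos~\cite{cd}. The change of variables in Lemma~\ref{lem:pair} follows Biane's proof~\cite{biane} of the Goupil--Schaeffer formula. The idea of controlling zeros of averaged determinants one transposition at a time is due to Marcus, Spielman and Srivastava~\cite{mss}; see also Hall, Puder and Sawin~\cite{hps}.

\section{Review of exterior powers}\label{sec:review}

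Let $V\subset\mathbb C^n$ be the space of vectors with coordinate sum zero, with the standard Hermitian product. Permutations act on $V$ by unitary maps, and from now on determinants are taken on $V$. An $l$-cycle has characteristic polynomial $x^l-1$ on $\mathbb C^l$. Hence, for $\sigma$ of cycle-type $\lambda$,
\begin{equation}\label{eq:F}
F_\lambda(x,y):=\det(xI-y\sigma)=\frac{1}{x-y}\prod_i\bigl(x^{\lambda_i}-y^{\lambda_i}\bigr)=\sum_{r=0}^{n-1}(-1)^r\chi_r(\lambda)\,x^{n-1-r}y^r,
\end{equation}
where $\chi_r$ is the character of $\ext^rV$. Setting $x=y=1$ gives
\begin{equation}\label{eq:long}
\det(I-\sigma)=\begin{cases}n,&\text{if $\sigma$ is a long cycle},\\0,&\text{otherwise}.\end{cases}
\end{equation}
The representations $\ext^rV$, $0\leq r\leq n-1$, are irreducible~\cite[Proposition~3.12]{fh}.

\begin{definition}
Let $\mathcal F$ be the space of functions on $\operatorname{End}(V)$ of the form $f(A)=\phi(\ext A)$. Here $\ext A$ is the map induced by $A$ on the exterior algebra $\ext V$, and $\phi$ is a linear functional on $\operatorname{End}(\ext V)$.
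\end{definition}

The function $\det(I-A)=\sum_r(-1)^r\operatorname{tr}\ext^rA$ belongs to $\mathcal F$. Since $\ext(AA')=(\ext A)(\ext A')$, the space $\mathcal F$ is closed under multiplying the argument by a fixed operator on either side.

For a nonempty $B\subseteq[n]$, let $\Sy_B$ be the group of permutations fixing every point outside $B$. Let $V_B\subseteq V$ consist of the vectors supported on $B$, let $\Pi_B$ be the orthogonal projection onto $V_B$, and put
\[
Y_B(y)=I-(1-y)\Pi_B.
\]
Note that $\Pi_{B_i}=\Pi_i$. For forms $g=\sum_r g_rx^{N-r}y^r$ and $h=\sum_r h_rx^{N-r}y^r$ of degree $N$, define
\[
\langle g,h\rangle=\sum_{r=0}^N(-1)^r g_rh_r\Big/\binom Nr.
\]

\begin{lemma}\label{lem:avg}
Let $f\in\mathcal F$, $A\in\operatorname{End}(V)$, $|B|=N+1$ and $\lambda\vdash N+1$. Then $f(Y_B(y)A)$ is a polynomial $\sum_{r=0}^Nh_ry^r$, and with $h=\sum_r h_rx^{N-r}y^r$ we have
\[
\sum_{\sigma\in\Sy_B\text{ of type }\lambda}f(\sigma A)=z_\lambda\sum_{r=0}^N\frac{h_r\chi_r(\lambda)}{\binom Nr}=z_\lambda\langle h,F_\lambda\rangle.
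\]
\end{lemma}

\begin{proof}
Both $\Sy_B$ and $Y_B(y)$ fix the orthogonal complement $V_B^\perp$ pointwise. Decompose
\[
\ext V=\bigoplus_{r=0}^N\ \ext^rV_B\otimes\ext V_B^\perp.
\]
On the $r$th summand, $\ext Y_B(y)$ is the scalar $y^r$. By Schur's lemma, $\sum_\sigma\ext\sigma$ is the scalar $z_\lambda\chi_r(\lambda)/\binom Nr$ there. So the second operator is obtained from the first by replacing each $y^r$ with this scalar. Multiply by $\ext A$ and apply $\phi$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $x=u+v$ and $y=u-v$. For $\lambda\vdash N+1$,
\begin{equation}\label{eq:Fuv}
F_\lambda=2^{\ell(\lambda)-1}\sum_{j=1}^{N+1}a_j(\lambda)\,u^{N+1-j}v^{j-1},
\end{equation}
and for $1\leq j\leq N+1$,
\[
\langle u^{j-1}v^{N+1-j},F_\lambda\rangle=2^{\ell(\lambda)-N-1}a_j(\lambda)\Big/\binom{N}{j-1}.
\]
\end{lemma}

\begin{proof}
Eq.~\eqref{eq:Fuv} is the product formula in eq.~\eqref{eq:F}. Write $g^{(r)}$ for the coefficient of $u^{N-r}v^r$ in $g$. The second assertion follows from eq.~\eqref{eq:Fuv} and the identity
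\[
\langle g,h\rangle=2^{-N}\sum_{r=0}^Ng^{(r)}h^{(N-r)}\Big/\binom Nr.
\]
By bilinearity it suffices to check this for $g=(ax+by)^N$ and $h=(cx+ey)^N$. The left side is then $(ac-be)^N$. The right side is $2^{-N}\bigl((a+b)(c-e)+(a-b)(c+e)\bigr)^N$, which is the same.
\end{proof}

We also need three classical facts about zeros; see~\cite{cosw}.
\begin{itemize}
\item (Grace--Walsh--Szeg\H{o}) Let $\Phi$ be a symmetric polynomial of degree at most one in each of its $N$ variables. If $\beta_1,\ldots,\beta_N$ lie in an open disc, then $\Phi(\beta_1,\ldots,\beta_N)=\Phi(\beta,\ldots,\beta)$ for some $\beta$ in that disc.
\item (Hurwitz) A coefficientwise limit of stable polynomials of bounded degree is zero or stable.
\item Differentiating a stable polynomial, or setting one of its variables to $0$, gives a polynomial that is zero or stable.
\end{itemize}

\section{Separating products with a fixed permutation}\label{sec:count}

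The permutation $\sigma=(s\pi)^{-1}$ has the same $\alpha$-type as $s\pi$, and $\pi\sigma=s^{-1}$. So $p^\pi_\Lambda$ is the number of $\sigma$ of $\alpha$-type $\Lambda$ such that $\pi\sigma$ is a long cycle. We begin with the identity that passes from cycle-types to numbers of cycles.

\begin{lemma}\label{lem:lah}
For positive integers $m,j,d$, we have $\sum_{\lambda\vdash m,\ \ell(\lambda)=d}z_\lambda a_j(\lambda)=L(m,j)\,O(j,d)$.
\end{lemma}

\begin{proof}
The left side counts the pairs $(\sigma,S)$ where $\sigma\in\Sy_m$ has $d$ cycles and $S$ is a $j$-subset meeting each of them in an odd number of elements. Cut the cycles just before the elements of $S$. This gives $j$ nonempty lists, together with a permutation of these lists having $d$ cycles, all of odd length. The construction is reversible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Put $V_i=V_{B_i}$ and $N_i=\alpha_i-1$. There is an orthogonal decomposition $V=W\oplus V_1\oplus\cdots\oplus V_k$, where $W$ consists of the vectors of $V$ that are constant on each block. The matrix $M_\pi$ has zero row and column sums, so its $n$ principal minors of order $n-1$ are equal. Their sum is its determinant on $V$. Hence $D_\pi=\frac1n\det M_\pi$. Moreover, $M_\pi$ agrees with $I-\pi$ on $W$, and with
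\[
u_i(I-\pi)+(I+\pi)=(u_i+1)I-(u_i-1)\pi
\]
on $V_i$. In particular, $D_\pi$ has degree at most $N_i$ in $u_i$.

Choose a real orthonormal basis adapted to the decomposition, and expand $\det M_\pi$ by linearity in the columns. This gives $nc_j=\sum_R\det(I-\pi R)$. The sum is over the diagonal matrices $R$ with entries $\pm1$ that fix $W$ and exactly $j_i-1$ basis vectors of each $V_i$. Each $\pi R$ is real orthogonal, so its eigenvalues are $\pm1$ or come in conjugate pairs. Therefore $\det(I-\pi R)\geq0$, and $c_j\geq0$.

Next let $f(A)=\frac1n\det(I-\pi A)$. By eq.~\eqref{eq:long}, $p^\pi_\Lambda$ is the sum of $f(\sigma)$ over all $\sigma$ of $\alpha$-type $\Lambda$. Set
\[
\Delta=\prod_{i=1}^kx_i^{N_i}\cdot f\bigl(Y_{B_1}(y_1/x_1)\cdots Y_{B_k}(y_k/x_k)\bigr).
\]
This is a form of degree $N_i$ in each pair $(x_i,y_i)$. Applying Lemma~\ref{lem:avg} to one block after another, we find that $p^\pi_\Lambda/z_\Lambda$ is obtained by pairing $\Delta$ with $F_{\lambda^{[i]}}$ in the variables $(x_i,y_i)$, for $i=1,\ldots,k$.

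Multiplying the $N_i$ columns belonging to $V_i$ by $x_i$ shows that $n\Delta$ is the determinant of the operator that agrees with $I-\pi$ on $W$ and with $x_iI-y_i\pi$ on $V_i$. So $\Delta=D_\pi(u)$ at $x_i=u_i+1$, $y_i=u_i-1$. By homogeneity, with $x_i=u_i+v_i$ and $y_i=u_i-v_i$,
\[
\Delta=\sum_jc_j\prod_{i=1}^ku_i^{j_i-1}v_i^{\alpha_i-j_i}.
\]
Lemma~\ref{lem:pair} now gives eq.~\eqref{eq:fixed-type}. Summing over all $\Lambda$ with $\ell(\lambda^{[i]})=d_i$ and using Lemma~\ref{lem:lah} gives eq.~\eqref{eq:fixed-d}.
\end{proof}

\begin{example}
Let $\alpha=(2,2)$. For $\pi=(1\,3\,2\,4)$ we have $D_\pi=u_1u_2+1$, so $p^\pi_{\alpha,(2,2)}=p^\pi_{\alpha,(1,1)}=1$. For the conjugate permutation $\pi=(1\,2\,3\,4)$ we have $D_\pi=u_1u_2$, so $p^\pi_{\alpha,(1,1)}=0$.
\end{example}

Taking all $d_i=1$ gives a multiple integral in the manner of Boccara~\cite{boccara}.

\begin{corollary}
For every $\pi\in\Sy_n$ and $\alpha\models n$,
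\[
p^\pi_{\alpha,(1,\ldots,1)}=\frac{\alpha_1!\cdots\alpha_k!}{2^n}\int_{[-1,1]^k}D_\pi(u)\,du.
\]
In particular, let $B_i$ be the set of half-edges at the $i$th vertex of a connected graph, and let $\pi$ exchange the two halves of each edge. Then this is the number of rotation systems of the graph with one face.
\end{corollary}

\begin{proof}
We have $2O(j,1)/j!=\int_{-1}^1u^{j-1}du$, both sides being $2/j$ for odd $j$ and $0$ for even $j$. Substitute this into eq.~\eqref{eq:fixed-d}. A rotation system is a permutation $\sigma$ with one cycle on each $B_i$, and its faces are the cycles of $\pi\sigma$.
\end{proof}

We now sum over a conjugacy class. Put $a_J(\Lambda)=\sum_{|j|=J}\prod_ia_{j_i}(\lambda^{[i]})$. This equals $a_J(\lambda)$, where $\lambda$ consists of all the parts of $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Apply Theorem~\ref{thm:fixed} with a single block and $\pi$ of cycle-type $\eta$. Then $D_\pi=\frac1nF_\eta(u+1,u-1)$, so $c_J=2^{\ell(\eta)-1}a_{n+1-J}(\eta)/n$ by eq.~\eqref{eq:Fuv}. Hence the number of pairs $(\pi,\sigma)$ of cycle-types $\eta$ and $\lambda$ with $\pi\sigma$ a long cycle is
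\[
2^{\ell(\lambda)-n}z_\lambda\sum_Jw_J(\eta)a_J(\lambda).
\]
By conjugation, all $z_\lambda$ choices of $\sigma$ occur in equally many pairs. It follows that, for any $\Lambda\vdash\alpha$,
\begin{equation}\label{eq:class-type}
p^\eta_\Lambda=2^{\ell(\Lambda)-n}z_\Lambda\sum_{J=1}^nw_J(\eta)\,a_J(\Lambda).
\end{equation}
Lemma~\ref{lem:lah} gives eq.~\eqref{eq:class-d}. For $\eta=(n)$, the number $a_m(\eta)$ is $\binom nm$ for odd $m$ and $0$ for even $m$. So
\begin{equation}\label{eq:wn}
w_J((n))=\frac{(n-1)!}{n+1-J}\qquad\text{if }J\equiv n\pmod 2.
\end{equation}
Since $O(j_i,d_i)=0$ unless $j_i\equiv d_i\pmod2$, the last formula of the theorem follows.
\end{proof}

To state the extension of Chen's relation, let $\alpha\models n+1$ and $\Lambda\vdash\alpha$. If $\lambda^{[i]}$ has a part $l\geq2$, let $\Lambda^{i,l}$ be the result of lowering one such part to $l-1$. For $\eta\vdash n$, define
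\[
\mathcal T^\eta_\Lambda=\sum_{i,l}\frac{\alpha_i}{2}\,(l-1)\bigl(m_{l-1}(\lambda^{[i]})+1\bigr)\,p^\eta_{\Lambda^{i,l}},
\]
where the sum is over the pairs $(i,l)$ for which $\Lambda^{i,l}$ is defined.

\begin{corollary}\label{cor:T}
For every $\eta\vdash n$,
\[
\mathcal T^\eta_\Lambda=2^{\ell(\Lambda)-n-1}z_\Lambda\sum_{J=1}^n(n+1-J)\,w_J(\eta)\,a_J(\Lambda).
\]
For $\eta=(n)$ and $\ell(\Lambda)\equiv n\pmod2$ this equals $(n-1)!\,z_\Lambda$, which is the main theorem of~\cite{chen}.
\end{corollary}

\begin{proof}
From $z_\lambda=|\lambda|!/\prod_ii^{m_i}m_i!$ we get
\[
\alpha_i(l-1)\bigl(m_{l-1}(\lambda^{[i]})+1\bigr)z_{\Lambda^{i,l}}=l\,m_l(\lambda^{[i]})\,z_\Lambda.
\]
We also have
\[
\sum_{i,l}l\,m_l(\lambda^{[i]})\,a_J(\Lambda^{i,l})=(n+1-J)\,a_J(\Lambda).
\]
Indeed, for a permutation of $\alpha$-type $\Lambda$, both sides count the pairs $(S,e)$ where $S$ is counted by $a_J(\Lambda)$ and $e\notin S$. Such an $e$ is never a fixed point, and on the left it is chosen first and deleted from its cycle. These two identities and eq.~\eqref{eq:class-type} prove the formula.

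If $\ell(\Lambda)\equiv n\pmod2$, then $a_J(\Lambda)=0$ unless $J\equiv n\pmod 2$ and $J\leq n$. Now use eq.~\eqref{eq:wn} and $\sum_Ja_J(\Lambda)=2^{n+1-\ell(\Lambda)}$.
\end{proof}

\section{Zeros of the generating polynomials}\label{sec:zeros}

The idea is to prove a stronger statement, about functions of a matrix, which is preserved by each factor separately. For $f\in\mathcal F$ and $X=\sum_\sigma X_\sigma\sigma$ in $\mathbb C[\Sy_n]$, define
\[
(f\cdot X)(A)=\sum_\sigma X_\sigma f(\sigma A).
\]
Then $f\cdot X\in\mathcal F$ and $(f\cdot X)\cdot X'=f\cdot(XX')$.

\begin{definition}
A function $f\in\mathcal F$ is \emph{zero-free} if $f(A)\neq0$ for all $A$ with operator norm $\|A\|<1$.
\end{definition}

\begin{proposition}\label{prop:key}
Let $f$ be zero-free, and let $X$ be a factor of kind \textup{(a)}, \textup{(b)} or \textup{(c)}, where in case \textup{(b)} the variable has a value with positive real part. Then $f\cdot X$ is zero-free.
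\end{proposition}

\begin{proof}
Fix $A$ with $\|A\|<1$. Case (a) holds because permutations are unitary.

For the other cases, let $|B|=N+1$. If $|y|\leq1$, then $\|Y_B(y)A\|<1$. So the polynomial $f(Y_B(y)A)=\sum_rh_ry^r$, of degree at most $N$, has no zero in the closed unit disc. We can therefore write
\begin{equation}\label{eq:beta}
f(Y_B(y)A)=h_0\prod_{m=1}^N(1-\beta_my),\qquad h_0\neq0,\quad|\beta_m|<1.
\end{equation}

(b) Let $\tau$ be a transposition and $B$ the pair it exchanges. Then $N=1$, $Y_B(1)=I$ and $Y_B(-1)=\tau$. By eq.~\eqref{eq:beta},
\[
\frac{f(\tau A)}{f(A)}=\frac{1+\beta_1}{1-\beta_1},
\]
which has positive real part. Hence $(f\cdot X)(A)/f(A)=q_i+\sum_\tau t_\tau f(\tau A)/f(A)$ has positive real part, and is not zero.

(c) Let $\lambda$ be the given cycle-type on $B$, and let $e_r$ be the $r$th elementary symmetric polynomial. By Lemma~\ref{lem:avg} and eq.~\eqref{eq:beta},
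\[
(f\cdot X)(A)=z_\lambda h_0\sum_{r=0}^N(-1)^r\chi_r(\lambda)\,\frac{e_r(\beta_1,\ldots,\beta_N)}{\binom Nr}.
\]
By the Grace--Walsh--Szeg\H{o} theorem and eq.~\eqref{eq:F}, this equals $z_\lambda h_0F_\lambda(1,\beta)$ for some $|\beta|<1$. It is not zero, since all zeros of $F_\lambda(1,y)$ are roots of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The function $f(A)=\det(I-A)$ is zero-free. By Proposition~\ref{prop:key}, so is $f\cdot X$ whenever all variables have positive real part. Thus, for $0<\rho<1$, the polynomial
\[
(f\cdot X)(\rho I)=\sum_\sigma X_\sigma\det(I-\rho\sigma)
\]
is stable. As $\rho\to1$, it tends to $n\,[(n)]X$ by eq.~\eqref{eq:long}. Hurwitz's theorem proves the first assertion. The second is a special case of the next corollary.
\end{proof}

The corollary allows several factors. It also allows elements lying in no block, as in~\cite{bdms}. Let $B_1,\ldots,B_k$ be disjoint subsets of $[n]$. Give $\sigma$ weight $0$ if one of its cycles meets two of these sets. Otherwise give it weight $q_0^{d_0}q_1^{d_1}\cdots q_k^{d_k}$, where $d_i$ cycles meet $B_i$ for $i\geq1$, and $d_0$ cycles meet none of the sets.

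\begin{corollary}\label{cor:free}
Let each of $\Gamma_1,\ldots,\Gamma_m$ be a single permutation or a conjugacy class. Then the total weight of the products $s\pi_1\cdots\pi_m$, over all long cycles $s$ and all $\pi_t\in\Gamma_t$, is zero or stable.
\end{corollary}

\begin{proof}
Relabel so that the elements of $B_1\cup\cdots\cup B_k$ come first. For $t\in B_i$, put $X_t=q_i+\sum(r\ t)$, summed over $r<t$ with $r\in B_i$. For $t$ in none of the sets, put $X_t=q_0+\sum_{r<t}(r\ t)$.

As in Jucys's factorization~\cite{jucys}, every permutation of $[t]$ is uniquely of the form $\sigma$ or $\sigma\,(r\ t)$, with $\sigma\in\Sy_{t-1}$ and $r<t$. In the first case $t$ is a new cycle, and in the second it is inserted into the cycle of $r$. By induction on $t$, the coefficient of each permutation in $X_1\cdots X_n$ is its weight.

Weights are unchanged by inversion. With $\sigma=(s\pi_1\cdots\pi_m)^{-1}$, the total weight is therefore $[(n)](\Gamma_1\cdots\Gamma_mX_1\cdots X_n)$, where each $\Gamma_t$ stands for the sum of its elements. All the factors are of kinds (a), (b) or (c).
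\end{proof}

\begin{corollary}
Let $\alpha\models n$, let $K\subseteq[k]$ be nonempty, and fix $d_i$ for each $i\notin K$. Let $E_m$ be the sum of $p^\pi_{\alpha,d}$ over all choices of the remaining $d_i$ with $\sum_{i\in K}d_i=m$. Then $\sum_mE_mq^m$ is zero or has only imaginary zeros. Consequently $E_m^2\geq E_{m-2}E_{m+2}$ for all $m$. The same holds with $p^\eta_{\alpha,d}$ in place of $p^\pi_{\alpha,d}$.
\end{corollary}

\begin{proof}
Extract the coefficient of $\prod_{i\notin K}q_i^{d_i}$ by differentiating and setting these variables to $0$. Then set the other variables equal to $q$. The result is zero or stable. Comparing signs of permutations shows that all its exponents have the same parity, so its zeros are symmetric under $q\mapsto-q$. As none has positive real part, all are imaginary. The inequality follows from Newton's inequalities in the variable $q^2$.
\end{proof}

\section{Beyond long cycles}\label{sec:beyond}

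We first show that, for any other conjugacy class, a product on three points already destroys stability.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
One direction is Theorem~\ref{thm:stable}. For the other, let $\mu\neq(n)$. Take $\omega$ of cycle-type $\mu$, and points $x,y$ in two different cycles of $\omega$, of lengths $l_1$ and $l_2$. In $\gamma=\omega\,(x\ y)$ these two cycles are merged.

Call two points \emph{partners} if $\gamma$ times their transposition has cycle-type $\mu$. Such a transposition must cut a cycle of $\gamma$ of length $l_1+l_2$ into cycles of lengths $l_1$ and $l_2$. So the only possible partners of a point $e$ are $\gamma^{l_1}(e)$ and $\gamma^{-l_1}(e)$. Hence at most four points are partners of $x$ or $y$, and $x$ and $y$ are among them. Since $n\geq5$, some $z\notin\{x,y\}$ is a partner of neither.

Put $\tau=(x\ z)$, $\tau'=(y\ z)$ and $\tau''=(x\ y)=\tau\tau'\tau$, and let
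\[
X=\gamma\,(q_1+\tau)(q_1+\tau')(q_1+\tau)(q_2+\tau'').
\]
In the coset $\gamma\,\Sy_{\{x,y,z\}}$, the elements $\gamma\tau$ and $\gamma\tau'$ do not have cycle-type $\mu$, and the three elements with the sign of $\gamma$ do not either. So $[\mu]X$ is the coefficient of $\gamma\tau''$. Since
\[
(q_1+\tau)(q_1+\tau')(q_1+\tau)=q_1^3+q_1^2(2\tau+\tau')+q_1(1+\tau\tau'+\tau'\tau)+\tau'',
\]
we obtain $[\mu]X=q_1^3+q_1+q_2$. This vanishes at $q_1=1+2\sqrt{-1}$, $q_2=10$.
\end{proof}

Part (i) concerns the whole family of products in Theorem~\ref{thm:stable}. We do not classify the $\mu$ for which the block-counting polynomials alone remain stable. Part (ii) shows that even the one-block polynomial can fail to be stable when $\mu$ has two parts.

For odd $a$ and $b$, fix $s$ of cycle-type $(a,b)$ and put $G_{a,b}(q)=\sum_\pi q^{C(s\pi)}$, summed over the fixed-point-free involutions $\pi$ of $[a+b]$. Every such pair $(s,\pi)$ is transitive, because $\pi$ cannot preserve a set of odd size. So $G_{a,b}$ is a positive multiple of the polynomial in the conjecture of Bai and Chen. By Wick's formula, it is the two-point function $\mathbb E[\operatorname{tr}H^a\operatorname{tr}H^b]$ of a $q\times q$ Gaussian Hermitian matrix $H$. We quote its generating function.

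\begin{proposition}[Morozov and Shakirov~\cite{ms}]\label{prop:ms}
With $R=1-\frac{1+t}{1-t}(x^2+y^2)$, we have
\[
\sum_{i,j\geq0}\ \sum_{q\geq1}\frac{G_{2i+1,2j+1}(q)}{(2i+1)!!\,(2j+1)!!}\,x^{2i+1}y^{2j+1}t^q=\frac{t}{(1-t)^2}\cdot\frac{\arctan\bigl(xy/\sqrt R\bigr)}{\sqrt R}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Define $H_m(q)=\frac12[z^{m+1}]\bigl(\frac{1+z}{1-z}\bigr)^q$. Summing a geometric series gives
\[
\sum_{q\geq1}H_m(q)t^q=\frac{t}{(1-t)^2}\Bigl(\frac{1+t}{1-t}\Bigr)^m.
\]
Let $b=2i+1$ with $i\geq2$. Expanding the arctangent in Proposition~\ref{prop:ms}, we obtain
\begin{equation}\label{eq:G}
G_{b,b}(q)=(b!!)^2\sum_{r=0}^i\frac{(-1)^r}{2r+1}\cdot\frac{(2i-r)!}{r!\,\bigl((i-r)!\bigr)^2}\,H_{2i-2r}(q).
\end{equation}
For instance, $G_{5,5}(q)=180q^5+600q^3+165q$.

Put $\xi=(2q)^{-2}$ and $(m)_r=m(m-1)\cdots(m-r+1)$. From $\bigl(\frac{1+z}{1-z}\bigr)^q=\exp\bigl(2q(z+\frac{z^3}3+\frac{z^5}5+\cdots)\bigr)$ we get
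\[
H_m(q)=\frac{(2q)^{m+1}}{2\,(m+1)!}\left(1+\frac{(m+1)_3}{3}\,\xi+\Bigl(\frac{(m+1)_5}{5}+\frac{(m+1)_6}{18}\Bigr)\xi^2+\cdots\right).
\]
The terms $r=0,1,2$ of eq.~\eqref{eq:G} then show that $G_{b,b}(q)$ is a positive multiple of $q^b(1+A_1\xi+A_2\xi^2+\cdots)$, where
\begin{align*}
A_1&=\frac{(2i+1)_3-i^2(2i+1)}{3},\\
A_2&=\frac{(2i+1)_5}{5}+\frac{(2i+1)_6}{18}-\frac{i^2(2i+1)(2i-1)_3}{9}+\frac{i^2(i-1)^3(2i+1)}{5}.
\end{align*}

Suppose all zeros of $G_{b,b}$ are imaginary. Then $1+A_1\xi+A_2\xi^2+\cdots=\prod_m(1+\theta_m\xi)$ with real $\theta_m$, so $A_1^2-2A_2=\sum_m\theta_m^2\geq0$. However, as $i\to\infty$ we have $A_1\sim2i^3$ and $A_2\sim\frac{98}{45}i^6$, so $A_1^2/A_2\to\frac{90}{49}<2$. This is a contradiction for all large $i$. For $i=50$, that is $b=101$, we have $A_1=747400/3$ and $A_2=32\,132\,966\,180$. Hence
\[
A_1^2<6.21\cdot10^{10}<6.42\cdot10^{10}<2A_2,
\]
which is again a contradiction.
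\end{proof}

\end{document}
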